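\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\title{\bf Nonnegative Curvature and Optimal Square Function Estimates for Dunkl Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\fR{\mathfrak{R}}
\def\cS{\mathcal{S}}
\def\cM{\mathcal{M}}
\def\d{\textup{d}}
\def\Hess{\operatorname{Hess}}
\def\Re{\operatorname{Re}}
\def\<{\langle}
\def\>{\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We study the $L^p$ norm of the Littlewood--Paley square function built from the Dunkl heat flow and its carr\'e du champ. For $p\in[2,\infty)$, we show that this norm lies between $c\sqrt p$ and $\sqrt{p/2}$ for every root system and every nonnegative multiplicity function. The main step is to prove that every Dunkl Laplacian satisfies the Bakry--\'Emery condition ${\rm CD}(0,N)$, where $N$ is the homogeneous dimension. For $p\in(1,2)$, we show that no dimension-free bound exists and find the exact growth: the best constant valid for all multiplicities is comparable to $(d_1^2+\cdots+d_k^2)^{1/p-1/2}$, where $d_1,\dots,d_k$ are the ranks of the irreducible components of the root system. In particular, the best constant for all Dunkl Laplacians on $\R^d$ is of order $d^{2/p-1}$.
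\end{abstract}

\section{Introduction and main results}

We begin by fixing the setting. For background we refer to \cite{Dunkl,Rosler,RV} on Dunkl theory and to \cite{Hum} on reflection groups.

Let $\fR\subset\R^d$ be a nonempty reduced root system, not necessarily crystallographic, normalized by $|\alpha|^2=2$. Let $\fR_+$ be a positive subsystem and let $G$ be the group generated by the reflections $r_\alpha x=x-\<\alpha,x\>\alpha$. A point is \emph{regular} if no $r_\alpha$ fixes it. Given a $G$-invariant function $\kappa:\fR\to[0,\infty)$, put
$$\gamma=\sum_{\alpha\in\fR_+}\kappa_\alpha,\qquad \d\mu_\kappa=w_\kappa\,\d x=\prod_{\alpha\in\fR_+}|\<\alpha,x\>|^{2\kappa_\alpha}\,\d x,\qquad \delta_\alpha f(x)=\frac{f(x)-f(r_\alpha x)}{\<\alpha,x\>}.$$
The Dunkl gradient is $\nabla_\kappa f=\nabla f+\sum_{\alpha\in\fR_+}\kappa_\alpha(\delta_\alpha f)\alpha$. The Dunkl Laplacian and its carr\'e du champ are
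\begin{align}
\Delta_\kappa f&=\Delta f+2\sum_{\alpha\in\fR_+}\kappa_\alpha\frac{\<\alpha,\nabla f\>-\delta_\alpha f}{\<\alpha,x\>},\label{Delta}\\
\Gamma(f,g)&=\tfrac12\big[\Delta_\kappa(fg)-f\Delta_\kappa g-g\Delta_\kappa f\big]=\<\nabla f,\nabla g\>+\sum_{\alpha\in\fR_+}\kappa_\alpha\,\delta_\alpha f\,\delta_\alpha g.\notag
\end{align}
We write $\Gamma(f)=\Gamma(f,f)$, and $\|\cdot\|_p$ for the norm of $L^p(\mu_\kappa)$.

The heat flow $H_t=e^{t\Delta_\kappa}$ is a $\mu_\kappa$-symmetric conservative Markov semigroup with a strictly positive kernel. The Dunkl transform turns it into multiplication by $e^{-t|\xi|^2}$. Hence $t\mapsto H_tf$ is a smooth curve in the real Schwartz space $\cS$ whenever $f\in\cS$. The operators $\delta_\alpha$ preserve $\cS$, and $\int\Gamma(f,g)\,\d\mu_\kappa=-\int g\Delta_\kappa f\,\d\mu_\kappa$ for $f,g\in\cS$.

Our subject is the square function
$$g_\Gamma(f)(x)=\Big(\int_0^\infty\Gamma(H_tf)(x)\,\d t\Big)^{1/2}.$$
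Let $K_p(\fR,\kappa)$ be the least $K$ such that $\|g_\Gamma(f)\|_p\le K\|f\|_p$ for all $f\in\cS$. By sublinearity, the inequality then extends to $L^p(\mu_\kappa)$. If the irreducible components of $\fR$ have ranks $d_1,\dots,d_k$, set
$$\nu(\fR)=d_1^2+\cdots+d_k^2.$$
Throughout, $c$ and $C$ are positive absolute constants, and $C_p$ depends on $p$ alone.

\begin{theorem}\label{main}
Let $\fR$ be any root system in $\R^d$.
\begin{itemize}
\item[\rm(a)] If $p\in[2,\infty)$, then for every $\kappa\ge0$,
$$c\sqrt p\le K_p(\fR,\kappa)\le\sqrt{p/2}.$$
\item[\rm(b)] If $p\in(1,2]$, then
$$c\,\nu(\fR)^{\frac1p-\frac12}\le\sup_{\kappa\ge0}K_p(\fR,\kappa)\le C_p\,\nu(\fR)^{\frac1p-\frac12}.$$
\end{itemize}
\end{theorem}

\begin{remark}
(i) The classification of root systems gives $\nu(\fR)\le\min\{d^2,2|\fR_+|\}$, and $\nu(A_d)=d^2$. So for $p\in(1,2)$ the best constant valid for all $(\fR,\kappa)$ in $\R^d$ is of order $d^{2/p-1}$. For $G=\mathbb Z_2^d$ the order is $d^{1/p-1/2}$, and the lower bound holds for $\kappa\equiv\frac12$. For dihedral groups the constant stays bounded, however many roots there are.

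(ii) Part (b) concerns the worst multiplicity on each root system. We do not determine $K_p(\fR,\kappa)$ for each individual $\kappa$ when $p<2$, nor the optimal behaviour of $C_p$ as $p\to1$.

(iii) Define $g_\nabla$ and $g_{\nabla_\kappa}$ by replacing $\Gamma(\cdot)$ with $|\nabla\cdot|^2$ and $|\nabla_\kappa\cdot|^2$. Then $g_\nabla\le g_\Gamma$. The Cauchy--Schwarz inequality gives $g_{\nabla_\kappa}\le\Theta_\kappa g_\Gamma$, where $\Theta_\kappa=\|I+\sum_{\alpha\in\fR_+}\kappa_\alpha\,\alpha\otimes\alpha\|^{1/2}$ is the parameter used in \cite{DW}. The square functions of the Poisson flow are dominated pointwise by those of the heat flow \cite[Section 1]{LZ}. Thus the upper bounds of Theorem \ref{main} carry over to all of these operators, with the factor $\Theta_\kappa$ in the case of $\nabla_\kappa$.
\end{remark}

Two related inequalities are dimension-free in the whole range of exponents.

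\begin{corollary}\label{cor}
For every $\fR$, every $\kappa\ge0$, $p\in(1,\infty)$ and $f\in\cS$,
$$\|g_\nabla(f)\|_p\le C_p\|f\|_p\qquad\mbox{and}\qquad\|f\|_p\le C_p\|g_\Gamma(f)\|_p.$$
\end{corollary}

The closest earlier work is that of Li and Zhao \cite{LZ}. For $p\in(1,2]$ their proof gives $K_p\le C_p(1+|\fR_+|)^{1/p}$, and for $p\ge2$ they prove $K_p\le C_p$ when $G=\mathbb Z_2^d$. Dziuba\'nski and Hejna \cite{DH} showed by Calder\'on--Zygmund theory that $K_p$ is finite for all $p\in(1,\infty)$ and all root systems, with constants depending on $d$, $\fR$ and $\kappa$. Li \cite{Li} obtained the weak type $(1,1)$ estimate. For the related vector of Dunkl--Riesz transforms there are bounds by Hejna \cite{Hejna} in terms of $\gamma$, by D'Emilio and Wick \cite{DW} in terms of $\Theta_\kappa$ for $p\ge2$, and by Mukherjee \cite{Muk} in terms of $|\fR_+|$ for $p\le2$. Langen and R\"osler \cite{LR} treat square functions in the compact trigonometric setting.

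The restriction to $\mathbb Z_2^d$ in \cite{LZ} comes from the Bakry--\'Emery form $\Gamma_2$ \cite{BE}. Its sign is established there only for mutually orthogonal roots, and the last remark of that paper asks whether it can be negative in general. We show that it cannot: for every root system,
$$\Gamma_2(f)\ge\frac{(\Delta_\kappa f)^2}{d+2\gamma}.$$
The part of $\Gamma_2$ that is quadratic in $\kappa$ is a sum over subsystems of rank two, and Fourier analysis on roots of unity shows each summand to be nonnegative. Given this, the upper bound in (a) follows by the space-time martingale method of \cite{BMH}, as in \cite{LZ}.

For $p\le2$ we start from Stein's method \cite{Stein}, adapted to nonlocal operators in \cite{Dungey,LW,LZ}, and add a Hardy inequality that is uniform over dihedral groups. The lower bound in (b) is modelled on Lamberton's counterexample for Riesz transforms on the discrete cube; see \cite{LP,DIPV}.

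Sections \ref{small} and \ref{large} contain the upper bounds for $p\le2$ and $p\ge2$, and Section \ref{lower} contains the lower bounds. The curvature inequality, Proposition \ref{CD}, is proved in Section \ref{curv}.

\section{$L^p$ boundedness for $p\in(1,2]$}\label{small}

In this section $p\in(1,2]$ and $\nu=\nu(\fR)$. If $f\in\cS$ and $s>0$, then $H_sf^\pm\in\cS$, because the Dunkl transforms of $f^\pm$ are smooth with bounded derivatives. Also, $g_\Gamma(H_sf)$ increases to $g_\Gamma(f)$ as $s\downarrow0$, and likewise for $g_\nabla$. For upper bounds we may therefore assume that $0\le f\in\cS$ and $f\not\equiv0$. Write $u=H_tf>0$.

For regular $x$, let $S(x)\subset\fR_+$ consist of all positive roots in components of rank other than two, together with the two roots in each component of rank two whose mirrors bound the chamber of $x$. An irreducible system of rank $r\ne2$ has at most $4r^2$ positive roots, so $|S(x)|\le4\nu$. Note that $\alpha\in S(x)$ if and only if $\alpha\in S(r_\alpha x)$. Define
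\begin{align*}
g_\downarrow(f)^2&=\int_0^\infty\Big[|\nabla u|^2+\sum_{\alpha\in\fR_+}\kappa_\alpha(\delta_\alpha u)^2\,\mathbf 1_{\{u>u\circ r_\alpha\}}\Big]\d t,\\
g_S(f)^2&=\int_0^\infty\Big[|\nabla u|^2+\sum_{\alpha\in S(x)}\kappa_\alpha(\delta_\alpha u)^2\Big]\d t.
\end{align*}
The first estimate below is essentially contained in \cite{LW,LZ}.

\begin{lemma}\label{stein}
We have $\|g_\downarrow(f)\|_p\le C_p\|f\|_p$ and $\|g_S(f)\|_p\le C_p\nu^{1/p-1/2}\|f\|_p$.
\end{lemma}
\begin{proof}
Let $\Phi_\varepsilon(s)=(s+\varepsilon)^p-\varepsilon^p-p\varepsilon^{p-1}s$, so that $0\le\Phi_\varepsilon(s)\le s^p$ for $s\ge0$. Since $\Phi_\varepsilon'(u)\in\cS$,
$$-\frac{\d}{\d t}\int\Phi_\varepsilon(u)\,\d\mu_\kappa=\int\Gamma\big(u,\Phi_\varepsilon'(u)\big)\,\d\mu_\kappa.$$
Integrate in $t$, use $(a-b)(a^{p-1}-b^{p-1})\ge(p-1)(a-b)^2(a\vee b)^{p-2}$ for $a,b>0$, and let $\varepsilon\downarrow0$. We find that
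$$E=\int_0^\infty\Big[u^{p-2}|\nabla u|^2+\sum_{\alpha\in\fR_+}\kappa_\alpha(\delta_\alpha u)^2\big(u\vee(u\circ r_\alpha)\big)^{p-2}\Big]\d t$$
satisfies $p(p-1)\|E\|_1\le\|f\|_p^p$.

By Stein's maximal theorem for symmetric Markov semigroups \cite[p.~73]{Stein}, $u^*=\sup_{t>0}H_tf$ satisfies $\|u^*\|_p\le C_p\|f\|_p$. Put $M(x)^p=u^*(x)^p+\sum_{\alpha\in S(x)}u^*(r_\alpha x)^p$. The symmetry of $S$ and the invariance of $\mu_\kappa$ give $\|M\|_p^p\le(1+4\nu)\|u^*\|_p^p$. Now
$$g_\downarrow(f)^2\le(u^*)^{2-p}E,\qquad g_S(f)^2\le M^{2-p}E.$$
By H\"older's inequality, $\|(M^{2-p}E)^{1/2}\|_p\le\|M\|_p^{1-p/2}\|E\|_1^{1/2}$, and the same holds with $u^*$ in place of $M$. Both assertions follow.
\end{proof}

The remaining roots are controlled by the usual gradient.

\begin{lemma}\label{hardy}
Let $\fR\subset\R^2$ be irreducible of rank two, and let $\kappa\ge0$. Let $U$ be a $C^1$ map from $\R^2$ to a Hilbert space, with $U$ and $\nabla U$ rapidly decreasing, and put $W=(\|\partial_1U\|^2+\|\partial_2U\|^2)^{1/2}$. Then
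$$\Big\|\Big(\sum_{\alpha\in\fR_+\setminus S(x)}\kappa_\alpha\|\delta_\alpha U\|^2\Big)^{1/2}\Big\|_p\le C_p\|W\|_p.$$
\end{lemma}
\begin{proof}
Let $m=|\fR_+|$ and $\bar\kappa=\max\kappa$, which we may assume positive. Then $\gamma\ge m\bar\kappa/2$. Hardy's inequality on each ray from the origin has constant $p/(2+2\gamma-p)\le1/\gamma$. Hence
$$Y(x):=m\bar\kappa\,\|U(x)\|/|x|\qquad\mbox{satisfies}\qquad\|Y\|_p\le2\|W\|_p.$$

For regular $x$ and $j\in\mathbb Z$, let $x_j$ be the point of $Gx$ lying $j$ chambers counterclockwise from $x$. The map $x\mapsto x_j$ permutes the chambers and agrees with an element of $G$ on each, so it preserves $\mu_\kappa$. The points $r_\alpha x$ are the $x_j$ with $j$ odd and $-m<j\le m$, and $S(x)$ corresponds to $j=\pm1$. We have $2\<\alpha,x\>^2=|x-r_\alpha x|^2$, and $|x-x_j|\ge|j||x|/m$ for $2\le|j|\le m$. So it suffices to prove $\|\Sigma^{1/2}\|_p\le C_p\|W\|_p$, where
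$$\Sigma(x)=\frac{\bar\kappa m^2}{|x|^2}\sum_{2\le|j|\le m}\frac{\|U(x_j)-U(x)\|^2}{j^2}.$$

(1) Suppose $\bar\kappa\ge(p-1)/4$. Then $\Sigma\le\bar\kappa^{-1}\sum_jj^{-2}(Y(x_j)+Y(x))^2$. As $1<p\le2$,
$$\|\Sigma^{1/2}\|_p^p\le\bar\kappa^{-p/2}\sum_{j\ne0}|j|^{-p}\,2^p\|Y\|_p^p\le C_p\|W\|_p^p.$$

(2) Suppose $\bar\kappa<(p-1)/4$. In suitable polar coordinates, $w_\kappa$ is a constant multiple of
$$|x|^{2\gamma}\,|\sin(m\theta/2)|^{2\kappa_0}|\cos(m\theta/2)|^{2\kappa_1},$$
where $\kappa_0,\kappa_1$ are the values of $\kappa$. The angular factor is a dilate of a periodic weight that behaves like a power, with exponent in $[0,(p-1)/2]$, near each zero. Its Muckenhoupt $A_p$ constant is therefore bounded in terms of $p$ alone. By \cite{Muck}, the uncentred Hardy--Littlewood maximal operator $\cM$ in the variable $\theta$ satisfies $\|\cM W\|_p\le C_p\|W\|_p$. Integrating along the circle gives
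$$\frac m{|x|}\|U(x_j)-U(x_i)\|\le2\pi|j-i|\,\cM W(x_i),\qquad|j-i|\le m.$$

Let $n=\lceil1/\bar\kappa\rceil$, so that $1\le\bar\kappa n\le2$. The terms of $\Sigma$ with $|j|\le n$ contribute at most $C\cM W(x)^2$. If $ln<\pm j\le(l+1)n$ with $l\ge1$ and $|j|\le m$, then comparing $x_j$ with $x_{\pm ln}$ gives
$$\frac m{|x|}\|U(x_j)-U(x)\|\le Cn\,Y_{\pm l}(x),\qquad Y_{\pm l}(x):=\cM W(x_{\pm ln})+Y(x_{\pm ln})+Y(x).$$
This block contributes at most $C\bar\kappa n(ln)^{-2}n^2Y_{\pm l}^2\le Cl^{-2}Y_{\pm l}^2$. Since $\|Y_{\pm l}\|_p\le C_p\|W\|_p$, we conclude as in (1).
\end{proof}

\begin{theorem}\label{upsmall}
For $p\in(1,2]$ and every $\kappa\ge0$, $K_p(\fR,\kappa)\le C_p\nu^{1/p-1/2}$.
\end{theorem}
\begin{proof}
Let $\fR_1,\dots,\fR_q$ be the components of rank two, so that $q\le\nu$. Let $\nabla_i$ be the gradient along the plane spanned by $\fR_i$, and put
$$h_i^2=\int_0^\infty\sum_{\alpha\in(\fR_i\cap\fR_+)\setminus S(x)}\kappa_\alpha(\delta_\alpha u)^2\,\d t,\qquad W_i^2=\int_0^\infty|\nabla_iu|^2\,\d t.$$
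The measure $\mu_\kappa$ is a product over the components. Freeze the variables orthogonal to $\fR_i$, apply Lemma \ref{hardy} in the Hilbert space $L^2(0,T)$, and let $T\to\infty$. This gives $\|h_i\|_p\le C_p\|W_i\|_p$. Since $\sum_iW_i^2\le g_\downarrow(f)^2$, H\"older's inequality yields
$$\Big\|\Big(\sum_ih_i^2\Big)^{1/2}\Big\|_p^p\le\sum_i\|h_i\|_p^p\le C_p\int\sum_iW_i^p\,\d\mu_\kappa\le C_p\nu^{1-p/2}\|g_\downarrow(f)\|_p^p.$$
Finally $g_\Gamma(f)^2=g_S(f)^2+\sum_ih_i^2$, and Lemma \ref{stein} completes the proof.
\end{proof}

\section{$L^p$ boundedness for $p\in[2,\infty)$}\label{large}

Let $\Gamma_2(f)=\frac12\Delta_\kappa\Gamma(f)-\Gamma(f,\Delta_\kappa f)$. This section rests on the following inequality, whose proof is postponed to Section \ref{curv}.

\begin{proposition}\label{CD}
For every root system, every $\kappa\ge0$ and every real $f\in C^\infty(\R^d)$,
\begin{equation}\label{CDeq}
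\Gamma_2(f)\ge\|\Hess f\|_{\rm HS}^2+2\sum_{\alpha\in\fR_+}\kappa_\alpha\Big[|\nabla\delta_\alpha f|^2+\Big(\frac{\<\alpha,\nabla f\>-\delta_\alpha f}{\<\alpha,x\>}\Big)^2\Big]\ge\frac{(\Delta_\kappa f)^2}{d+2\gamma}.
\end{equation}
\end{proposition}

Equality holds throughout for $f(x)=|x|^2$, so the dimension $d+2\gamma$ cannot be lowered. The usual interpolation along the flow now gives a gradient estimate.

\begin{corollary}\label{grad}
For $f\in\cS$ and $t\ge0$, we have $\Gamma(H_tf)\le H_t\Gamma(f)$.
\end{corollary}
\begin{proof}
The curve $s\mapsto H_s\Gamma(H_{t-s}f)$ is differentiable in $\cS$, and its derivative is $2H_s\Gamma_2(H_{t-s}f)\ge0$.
\end{proof}

\begin{theorem}\label{uplarge}
For $p\in[2,\infty)$, $K_p(\fR,\kappa)\le\sqrt{p/2}$.
\end{theorem}
\begin{proof}
Let $f\in\cS$. Differentiating $\|H_tf\|_2^2$, which tends to $0$ as $t\to\infty$, gives $\|g_\Gamma(f)\|_2^2=\frac12\|f\|_2^2$. So assume $r=p/2>1$.

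Let $(X_t)$ be the Dunkl process \cite{RV}, that is, the c\`adl\`ag Markov process with semigroup $(H_t)$, and let $(\mathcal F_t)$ be its filtration. Fix $T>0$ and consider the bounded increasing process
$$A_t=2\int_0^t\Gamma(H_{T-s}f)(X_s)\,\d s,\qquad0\le t\le T.$$
Since $\frac{\d}{\d s}H_s[(H_{\tau-s}f)^2]=2H_s\Gamma(H_{\tau-s}f)$, the Markov property gives
$$\E_x[A_T-A_t\mid\mathcal F_t]=H_{T-t}(f^2)(X_t)-(H_{T-t}f)^2(X_t)\le\E_x[f(X_T)^2\mid\mathcal F_t].$$
We use Garsia's argument \cite{Garsia}. The process $A_t^{r-1}$ is adapted, increasing and absolutely continuous, so
$$\E_xA_T^r=r\,\E_x\int_0^T(A_T-A_t)\,\d(A_t^{r-1})\le r\,\E_x\big[f(X_T)^2A_T^{r-1}\big].$$
H\"older's inequality gives $\E_xA_T^r\le r^r\,\E_x|f(X_T)|^p$. Hence $\int\E_xA_T^r\,\d\mu_\kappa(x)\le r^r\|f\|_p^p$.

Let $\phi\ge0$ with $\|\phi\|_{r'}=1$, where $r'=r/(r-1)$. We use in turn Corollary \ref{grad}, the symmetry of $H_t$, the Markov property with the invariance of $\mu_\kappa$, and H\"older's inequality:
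\begin{align*}
\int_0^{2T}\!\!\int\Gamma(H_tf)\,\phi\,\d\mu_\kappa\,\d t&\le2\int_0^T\!\!\int\big(H_t\Gamma(H_tf)\big)\phi\,\d\mu_\kappa\,\d t=2\int_0^T\!\!\int\Gamma(H_tf)\,H_t\phi\,\d\mu_\kappa\,\d t\\
&=\int\E_x[A_T\,\phi(X_T)]\,\d\mu_\kappa(x)\le r\|f\|_p^2.
\end{align*}
Letting $T\to\infty$ and taking the supremum over $\phi$, we obtain $\|g_\Gamma(f)\|_p^2\le r\|f\|_p^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The bound for $g_\nabla$ follows from Lemma \ref{stein} if $p\le2$ and from Theorem \ref{uplarge} if $p\ge2$. For the second bound, let $h\in\cS$, $u=H_tf$ and $v=H_th$. Then
$$\int fh\,\d\mu_\kappa=2\int_0^\infty\!\!\int\Gamma(u,v)\,\d\mu_\kappa\,\d t.$$
If $p\le2$, this is at most $2\|g_\Gamma(f)\|_p\|g_\Gamma(h)\|_{p'}$, and Theorem \ref{uplarge} applies to $h$. If $p\ge2$, it suffices to consider $h\ge0$. The function $\delta_\alpha u\,\delta_\alpha v$ is $r_\alpha$-invariant, so its integral is twice its integral over $\{v>v\circ r_\alpha\}$. Hence $|\int fh\,\d\mu_\kappa|\le4\|g_\Gamma(f)\|_p\|g_\downarrow(h)\|_{p'}$, and Lemma \ref{stein} applies to $h$.
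\end{proof}

\section{Lower bounds}\label{lower}

We first convert the bound for $g_\Gamma$ into an inequality that does not involve the heat flow and that passes to parabolic subsystems.

\begin{lemma}\label{local}
Let $y\in\R^d$, let $\fR'=\fR\cap y^\perp$ (possibly empty), and let $V\subset\R^d$ be a subspace containing $\fR'$. Denote by $L'$, $\Gamma'$ and $\mu'$ the Dunkl Laplacian, carr\'e du champ and measure of $(\fR',\kappa)$ on $V$. Then for every $p\in(1,\infty)$ and every smooth compactly supported $u$ on $[0,T]\times V$,
\begin{equation}\label{localeq}
\Big\|\Big(\int_0^T\Gamma'(u_t)\,\d t\Big)^{1/2}\Big\|_{L^p(\mu')}\le K_p(\fR,\kappa)\Big(\|u_0\|_{L^p(\mu')}+\int_0^T\|(\partial_t-L')u_t\|_{L^p(\mu')}\,\d t\Big).
\end{equation}
\end{lemma}
\begin{proof}
(1) Suppose $y=0$ and $V=\R^d$. Put $e_t=(\partial_t-\Delta_\kappa)u_t$, so that $u_t=H_tu_0+\int_0^tH_{t-s}e_s\,\d s$. At each point $\Gamma(\cdot)^{1/2}$ is a seminorm, so Minkowski's inequality gives
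$$\Big(\int_0^T\Gamma(u_t)\,\d t\Big)^{1/2}\le g_\Gamma(u_0)+\int_0^Tg_\Gamma(e_s)\,\d s.$$
Taking norms proves \eqref{localeq} in this case.

(2) In general, let $\pi,\pi^\perp$ be the orthogonal projections onto $V,V^\perp$. Choose $0\le\psi\in C_c^\infty(V^\perp)$ with $\int\psi^p=1$, taking $\psi=1$ if $V^\perp=\{0\}$. For $\varphi$ with support in a fixed compact subset of $V$, and for large $s$, put
$$\varphi^{(s)}(x)=\varphi\big(\pi(x-sy)\big)\,\psi\big(s^{-1/2}\pi^\perp(x-sy)\big).$$
On the support of this function, $\<\alpha,x\>=s\<\alpha,y\>+O(\sqrt s)$ for $\alpha\notin\fR'$, while $\<\alpha,x\>=\<\alpha,\pi(x-sy)\>$ for $\alpha\in\fR'$. Therefore
$$\|\varphi^{(s)}\|_p=(1+o(1))\Lambda_s\|\varphi\|_{L^p(\mu')},\qquad\Lambda_s^p=s^{\frac12\dim V^\perp}\prod_{\alpha\in\fR_+\setminus\fR'}|s\<\alpha,y\>|^{2\kappa_\alpha}.$$
Clearly $\Gamma(u_t^{(s)})^{1/2}\ge(\Gamma'(u_t)^{1/2})^{(s)}$. The difference $\Delta_\kappa u_t^{(s)}-(L'u_t)^{(s)}$ consists of the Laplacian along $V^\perp$ and the terms of \eqref{Delta} with $\alpha\notin\fR'$. It is $O(1/s)$, and it is supported in finitely many reflected copies of a set of measure $O(\Lambda_s^p)$. So its norm is $O(\Lambda_s/s)$, uniformly in $t$. Apply (1) to $u^{(s)}$, divide by $\Lambda_s$, and let $s\to\infty$.
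\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}(a)]
Take $y$ regular and $V$ a line, so that $L'=\partial_x^2$. Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. Let $T=1$, $\varepsilon=e^{-p}$ and
$$u_t(x)=\chi(x)\int_0^{x/\sqrt{t+\varepsilon}}e^{-z^2/4}\,\d z.$$
The integral is bounded and solves the heat equation, and its derivative is bounded for $|x|\ge1$. So the right side of \eqref{localeq} is at most $CK_p(\fR,\kappa)$. For $|x|\le\sqrt\varepsilon$ we have
$$\int_0^1|\partial_xu_t|^2\,\d t\ge e^{-1/2}\int_0^1\frac{\d t}{t+\varepsilon}\ge e^{-1/2}p.$$
Thus the left side is at least $c\sqrt p\,\varepsilon^{1/(2p)}=ce^{-1/2}\sqrt p$.
\end{proof}

Now let $p\in(1,2]$. For $n\ge2$, equip $\R^n$ with the weight $\prod_{j<k}|x_j-x_k|^{2/n}$, let $r_{jk}$ exchange $x_j$ and $x_k$, and put
$$L_nF=\sum_j\partial_j^2F-\frac1n\sum_{j,k}\partial_j\partial_kF+\frac2n\sum_{j<k}\Big[\frac{\partial_jF-\partial_kF}{x_j-x_k}-\frac{F-F\circ r_{jk}}{(x_j-x_k)^2}\Big].$$
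This is the Dunkl Laplacian of type $A_{n-1}$ with multiplicity $1/n$, acting within each hyperplane $\{\sum_jx_j={\rm const}\}$. Fix once and for all a nonzero $0\le\phi\in C_c^\infty(1,2)$. Let $\epsilon_j=1$ for $j\le n/2$ and $\epsilon_j=-1$ otherwise. Define
$$F_n(x)=\prod_{j=1}^n\phi(\epsilon_jx_j),\qquad Q_n=\{x:1<\epsilon_jx_j<2\mbox{ for all }j\}.$$

\begin{lemma}\label{test}
With respect to the weight above, $\|L_nF_n\|_p\le Cn\|F_n\|_p$.
\end{lemma}
\begin{proof}
For $j\ne k$ let $F_{jk}=\mathbf 1_{Q_n}\prod_{l\ne j,k}\phi(\epsilon_lx_l)$. We claim that $\|F_{jk}\|_p\le C\|F_n\|_p$. Freeze the variables other than $x_j,x_k$. The part $\varpi$ of the weight that involves $x_j$ or $x_k$ is a product of $2n-3$ factors $|x_a-x_b|^{2/n}$, so $\varpi\le4^4$ on $Q_n$. Fix an interval $I$ on which $\phi\ge c$. The mean of $\log|s-t|$ over $s\in I$ is bounded below uniformly in $t$. By Jensen's inequality, the mean of $\varpi$ over $\epsilon_jI\times\epsilon_kI$ is then at least $c$. This proves the claim.

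The functions $\partial_j^2F_n$ and $\partial_j\partial_kF_n$ are bounded in modulus by $CF_{jk}$. If $\epsilon_j=\epsilon_k$, then $F_n\circ r_{jk}=F_n$, and the corresponding bracket in $L_nF_n$ is bounded in modulus by $CF_{jk}$, because $|\phi'(s)\phi(t)-\phi(s)\phi'(t)|\le C|s-t|$. If $\epsilon_j\ne\epsilon_k$, then $|x_j-x_k|\ge2$ on $Q_n\cup r_{jk}Q_n$, and the bracket is bounded in modulus by $CF_{jk}+F_n\circ r_{jk}$. So every term has norm at most $C\|F_n\|_p$. The absolute values of the coefficients add up to at most $3n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}(b)]
By the classification, the Coxeter graph of the $i$-th component of $\fR$ contains a subgraph of type $A_{n_i-1}$ with $n_i-1\ge d_i/2$. Let $\kappa=1/n_i$ on that component. Choose $y$ in the closed fundamental chamber, orthogonal to exactly the simple roots of these subgraphs. Then $\fR'$ is the orthogonal union of the systems $A_{n_i-1}$ \cite[\S1.12]{Hum}. Let $V$ be its span, and put $\sigma=\sum_in_i^2\ge\nu(\fR)/4$.

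Taking $u_t=f$ and $T=1/\sigma$ in \eqref{localeq} gives
\begin{equation}\label{landau}
\|\Gamma'(f)^{1/2}\|_p\le K_p(\fR,\kappa)\big(\sigma^{1/2}\|f\|_p+\sigma^{-1/2}\|L'f\|_p\big),
\end{equation}
where the norms are now taken with the weight of $\fR'$. Embed $V$ in $\bigoplus_i\R^{n_i}$ in the standard way. Applying \eqref{landau} on each translate of $V$ and taking $L^p$ norms in the remaining variables, we see that it holds for $f\in C_c^\infty(\bigoplus_i\R^{n_i})$, with $L'=\sum_iL_{n_i}$.

Take $f=\prod_iF_{n_i}(\sqrt{n_i}\,x^{(i)})$, where $x^{(i)}\in\R^{n_i}$. It is supported in the box $Q=\prod_in_i^{-1/2}Q_{n_i}$. By Lemma \ref{test} and scaling, $\|L'f\|_p\le C\sigma\|f\|_p$.

Consider the roots $\alpha=e_j-e_k$, in any block, with $\epsilon_j=1$ and $\epsilon_k=-1$. Their number is $\sum_i\lfloor n_i/2\rfloor\lceil n_i/2\rceil\ge\sigma/5$. The boxes $r_\alpha Q$ are disjoint from $Q$ and from one another, since their sign patterns differ. On $r_\alpha Q$ we have $f=0$ and $\kappa_\alpha/\<\alpha,x\>^2\ge1/16$, so $\Gamma'(f)\ge(f\circ r_\alpha)^2/16$ there. Hence
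$$\|\Gamma'(f)^{1/2}\|_p\ge\tfrac14(\sigma/5)^{1/p}\|f\|_p.$$
Now \eqref{landau} gives $K_p(\fR,\kappa)\ge c\,\sigma^{1/p-1/2}\ge c\,\nu(\fR)^{1/p-1/2}$.
\end{proof}

Together with Theorems \ref{upsmall} and \ref{uplarge}, these bounds prove Theorem \ref{main}.

\section{Proof of Proposition \ref{CD}}\label{curv}

We first separate the terms of $\Gamma_2$ according to their degree in $\kappa$, as is done in \cite[Section 4]{LZ}. Sums over roots run over $\fR_+$, and $a_\alpha=\<\alpha,x\>$.

\begin{lemma}\label{split}
Let $x$ be regular, and put $F(g)=f(gx)-f(x)$ for $g\in G$. Then $\Gamma_2(f)(x)$ equals the middle expression in \eqref{CDeq} plus $\sum_{\alpha,\beta}\kappa_\alpha\kappa_\beta B_{\alpha\beta}$, where
\begin{equation}\label{Bab}
B_{\alpha\beta}=\frac{\big(F(r_\alpha r_\beta)-2F(r_\alpha)\big)^2-\big(F(r_\alpha)-F(r_\beta)\big)^2}{a_\alpha^2a_\beta^2}-\frac{2\<\alpha,\beta\>F(r_\alpha)^2}{a_\alpha^3a_\beta}.
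\end{equation}
\end{lemma}
\begin{proof}
Regard $f$ as the function $(x,g)\mapsto f(gx)$ on the product of a chamber with $G$. Since $\Delta_\kappa$ commutes with $G$, it becomes $L_0+J$, where $L_0=\Delta+\<b,\nabla\>$ acts on $x$, and
$$Jf(x,g)=\sum_\alpha c_\alpha(x)\big[f(x,gr_\alpha)-f(x,g)\big],\qquad b=\sum_\alpha\frac{2\kappa_\alpha}{a_\alpha}\,\alpha,\qquad c_\alpha=\frac{2\kappa_\alpha}{a_\alpha^2}.$$
Accordingly $\Gamma=\Gamma^0+\Gamma^J$, the sum of the carr\'es du champ of $L_0$ and $J$. Put $u_\alpha=f\circ r_\alpha-f$. At the identity of $G$ we have $\Gamma^0(f)=|\nabla f|^2$ and $\Gamma^J(f)=\frac12\sum_\alpha c_\alpha u_\alpha^2$, and $\Gamma_2(f)$ is the sum of the four quantities
\begin{align*}
\tfrac12L_0\Gamma^0(f)-\Gamma^0(f,L_0f)&=\|\Hess f\|_{\rm HS}^2+\sum_\alpha c_\alpha\<\alpha,\nabla f\>^2,\\
\tfrac12J\Gamma^0(f)-\Gamma^0(f,Jf)&=\sum_\alpha\Big[\tfrac12c_\alpha|\nabla u_\alpha|^2-u_\alpha\<\nabla c_\alpha,\nabla f\>\Big],\\
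\tfrac12L_0\Gamma^J(f)-\Gamma^J(f,L_0f)&=\sum_\alpha\Big[\tfrac12c_\alpha|\nabla u_\alpha|^2+u_\alpha\<\nabla c_\alpha,\nabla u_\alpha\>+\tfrac14u_\alpha^2\big(\Delta c_\alpha+\<b,\nabla c_\alpha\>\big)\Big],\\
\tfrac12J\Gamma^J(f)-\Gamma^J(f,Jf)&=\tfrac14\sum_{\alpha,\beta}c_\alpha c_\beta\Big[\big(F(r_\alpha r_\beta)-2u_\alpha\big)^2-(u_\alpha-u_\beta)^2\Big].
\end{align*}
Here $\nabla c_\alpha=-2c_\alpha\alpha/a_\alpha$ and $\Delta c_\alpha=12c_\alpha/a_\alpha^2$. The last line and the term containing $b$ add up to $\sum\kappa_\alpha\kappa_\beta B_{\alpha\beta}$. Apart from the Hessian, what remains is
$$\sum_\alpha c_\alpha\Big[\Big(\<\alpha,\nabla f\>+\frac{u_\alpha}{a_\alpha}\Big)^2+\Big|\nabla u_\alpha-\frac{u_\alpha}{a_\alpha}\alpha\Big|^2\Big].$$
As $\delta_\alpha f=-u_\alpha/a_\alpha$, this is the sum over roots in \eqref{CDeq}.
\end{proof}

The double sum will be evaluated one plane at a time, using the following identity. Let $m\ge1$, $|\lambda|=1$, $\lambda\ne1$, and
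$$Z=\{\zeta\in\mathbb C:\zeta^m=\lambda\},\qquad\Omega_m=\{\omega\in\mathbb C:\omega^m=1\},\qquad\Omega_m^*=\Omega_m\setminus\{1\}.$$
For $F:Z\cup\Omega_m\to\mathbb C$ with $F(1)=0$, define
\begin{equation}\label{q}
q(\zeta,\eta)=\frac{|F(\zeta\bar\eta)-2F(\zeta)|^2-|F(\zeta)-F(\eta)|^2}{|1-\zeta|^2|1-\eta|^2}-\frac{4|F(\zeta)|^2}{|1-\zeta|^2}\Re\frac1{(1-\zeta)(1-\bar\eta)},
\end{equation}
and $Q(Z)=\sum_{\zeta,\eta\in Z}q(\zeta,\eta)$.

For a polynomial $v=\sum_jv_jz^j$ write $\|v\|^2=\sum_j|v_j|^2$. Let $N$ be the linear map given by
$$Nz^j=jz^j-\sum_{0\le l<j}z^l.$$
The polynomials $Nz^j$ vanish at $1$ and have mutually orthogonal coefficient vectors. Thus
\begin{equation}\label{N}
Nv(1)=0,\qquad\|Nv\|^2=\sum_jj(j+1)|v_j|^2.
\end{equation}

\begin{lemma}\label{one}
Let $v$ be the polynomial of degree less than $m$ with $F(\zeta)=(\zeta-1)v(\zeta)$ on $Z$. Put $\tau=m/(1-\lambda)$, $v^*=v-\tau^{-1}Nv$, and $h(\omega)=F(\omega)/(\omega-1)$ for $\omega\in\Omega_m^*$. Then
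$$Q(Z)=2m\sum_{j=0}^{m-1}j(m-1-j)|v_j|^2+2|\tau|^2\sum_{\omega\in\Omega_m^*}|h(\omega)-v^*(\omega)|^2.$$
\end{lemma}
\begin{proof}
The monomials $\zeta^l$, $0\le l<m$, are orthogonal on $Z$ with squared norm $m$, and $(1-\zeta)^{-1}=\frac\tau m\sum_{l=0}^{m-1}\zeta^l$ on $Z$. Hence
\begin{equation}\label{sums}
\sum_{\zeta\in Z}\frac1{|1-\zeta|^2}=|\tau|^2,\qquad\sum_{\zeta\in Z}\frac{\zeta^l}{1-\zeta}=\begin{cases}\tau,&-m<l\le0,\\ \lambda\tau=\tau-m,&1\le l\le m.\end{cases}
\end{equation}
We expand \eqref{q} and split $Q(Z)$ into three parts.

(1) Let $Q_1$ collect the terms containing $F(\omega)$, where $\omega=\zeta\bar\eta\in\Omega_m^*$. For such $\omega$, put
$$k(\zeta)=\frac1{1-\zeta}-\frac1{1-\bar\omega\zeta}=\frac\tau m\sum_{l=0}^{m-1}(1-\bar\omega^l)\zeta^l,\qquad\mbox{so that}\quad|k(\zeta)|^2=\frac{|1-\omega|^2}{|1-\zeta|^2|1-\eta|^2}.$$
Parseval's identity gives $\sum_\zeta|k(\zeta)|^2=2|\tau|^2$. For $0\le j<m$ we have, on $Z$,
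$$\zeta^j(\zeta-1)k(\zeta)=\frac{(\bar\omega-1)\zeta^{j+1}}{1-\bar\omega\zeta}=\frac\tau m(1-\omega)\sum_{l=0}^{m-1}\lambda_l\,\omega^{j-l}\zeta^l,$$
where $\lambda_l=\lambda$ for $l\le j$ and $\lambda_l=1$ for $l>j$. Taking the inner product with $k$ gives
$$\sum_\zeta|k(\zeta)|^2(\zeta-1)\zeta^j=\frac{|\tau|^2}m(\omega-1)\sum_{l=0}^{m-1}\lambda_l(\omega^j-\omega^{j-l})=|\tau|^2(\omega-1)\big[\omega^j-\tau^{-1}(Nz^j)(\omega)\big].$$
Thus $\sum_\zeta|k(\zeta)|^2F(\zeta)=|\tau|^2(\omega-1)v^*(\omega)$. Completing the square, and then using Parseval's identity on $\Omega_m$ together with $v^*(1)=v(1)$, we get
\begin{align*}
Q_1&=2|\tau|^2\sum_{\omega\in\Omega_m^*}\big(|h(\omega)-v^*(\omega)|^2-|v^*(\omega)|^2\big)\\
&=2|\tau|^2\sum_{\omega\in\Omega_m^*}|h(\omega)-v^*(\omega)|^2-2m\|\tau v-Nv\|^2+2|\tau|^2|v(1)|^2.
\end{align*}

(2) Let $Q_2$ collect the other terms of the first fraction in \eqref{q}. Since $F(\zeta)/|1-\zeta|^2=\zeta v(\zeta)/(1-\zeta)$, it follows from \eqref{sums} that
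$$Q_2=2|\tau|^2\sum_\zeta|v(\zeta)|^2+2\Big|\sum_\zeta\frac{F(\zeta)}{|1-\zeta|^2}\Big|^2=2m|\tau|^2\|v\|^2+2|\tau|^2|v(1)|^2.$$

(3) Put $s=\sum_{j>l}v_j\bar v_l$. By \eqref{sums}, the last term of \eqref{q} contributes
$$Q_3=-4\Re\Big(\bar\tau\sum_\zeta\frac{|v(\zeta)|^2}{1-\zeta}\Big)=-4|\tau|^2|v(1)|^2+4m\Re(\bar\tau s).$$

Finally, $\sum_j(Nv)_j\bar v_j=\sum_jj|v_j|^2-s$ and $\Re\tau=m/2$. With \eqref{N}, this gives
$$\|\tau v-Nv\|^2=|\tau|^2\|v\|^2+2\Re(\bar\tau s)-\sum_jj(m-1-j)|v_j|^2.$$
Adding $Q_1$, $Q_2$ and $Q_3$ proves the lemma.
\end{proof}

This settles the case of a constant multiplicity. When there are two classes of reflections, we also need the sign of the mixed terms.

\begin{lemma}\label{two}
Let $m=2n$, $\rho^2=\lambda$ and $Z_\pm=\{\zeta:\zeta^n=\pm\rho\}$. Then
$$X:=Q(Z)-Q(Z_+)-Q(Z_-)\ge0.$$
\end{lemma}
\begin{proof}
Put $v'=\sum_{j<n}v_jz^j$ and $v''=\rho\sum_{j<n}v_{j+n}z^j$. Lemma \ref{one} applies to $Z_\pm$, with
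$$v_\pm=v'\pm v'',\qquad\tau_\pm=\frac n{1\mp\rho},\qquad v_\pm^*=v_\pm-\tau_\pm^{-1}Nv_\pm.$$
Apply that lemma to all three sets, and discard the nonnegative sum over $\Omega_m^*$ in $Q(Z)$. We obtain
$$X\ge4n^2\sum_{j<n}\big[j|v_j'|^2+(n-1-j)|v_j''|^2\big]-2\sum_{\omega\in\Omega_n^*}\big[|\tau_+|^2|h-v_+^*|^2+|\tau_-|^2|h-v_-^*|^2\big](\omega).$$

The quantity $X$ is the sum of $q(\zeta,\eta)$ over pairs from different classes, and for these $(\zeta\bar\eta)^n=-1$. Hence $X$ does not depend on the values of $F$ on $\Omega_n^*$, and we may choose them to minimize the last sum. We have
$$|\tau_+|^{-2}+|\tau_-|^{-2}=\frac4{n^2},\qquad v_+^*-v_-^*=\frac2n\big[\rho Nv'+(n-N)v''\big].$$
So the minimum of the subtracted term is
$$2\sum_{\omega\in\Omega_n^*}\big|\rho Nv'(\omega)+(n-N)v''(\omega)\big|^2\le4\sum_{\omega\in\Omega_n^*}|Nv'(\omega)|^2+4\sum_{\omega\in\Omega_n^*}|(n-N)v''(\omega)|^2.$$
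On $\Omega_n^*$, the polynomial $(n-N)z^j$ agrees with $(n-1-j)z^j-\sum_{j<l<n}z^l$. The latter is $Nz^{n-1-j}$ with its $n$ coefficients written in reverse order. By \eqref{N} and Parseval's identity, the right side above therefore equals
$$4n\sum_{j<n}\big[j(j+1)|v_j'|^2+(n-1-j)(n-j)|v_j''|^2\big].$$
Since $j+1\le n$ and $n-j\le n$, we conclude that $X\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CD}]
The second inequality in \eqref{CDeq} follows from \eqref{Delta}, the bound $(\Delta f)^2\le d\,\|\Hess f\|_{\rm HS}^2$ and the Cauchy--Schwarz inequality. By continuity, it suffices to prove the first one at a regular point $x$.

We have $B_{\alpha\alpha}=0$, and two distinct positive roots span a unique plane. By Lemma \ref{split}, it is enough to show that
$$B_P:=\sum_{\alpha,\beta\in\fR_+\cap P}\kappa_\alpha\kappa_\beta B_{\alpha\beta}\ge0$$
for every plane $P$ spanned by roots.

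The reflections $r_\alpha$ with $\alpha\in\fR\cap P$ generate a dihedral group $G_P$ of order $2m$, where $m=|\fR_+\cap P|$. The projection $x_P$ of $x$ onto $P$ is regular for this group. For fixed values of $F$, the expression \eqref{Bab} is homogeneous in $x_P$. We may therefore identify $P$ isometrically with $\mathbb C$ and assume that $x_P=1$.

Then $r_\alpha z=\zeta\bar z$, where $\zeta=r_\alpha1$. These points $\zeta$ form a coset $Z$ of $\Omega_m$ that does not contain $1$. The map $g\mapsto g1$ identifies $G_P$ with $Z\cup\Omega_m$, and we regard $F$ as a function on this set. If $\eta=r_\beta1$, then $r_\alpha r_\beta1=\zeta\bar\eta$. From $1-\zeta=a_\alpha\alpha$ we get
$$a_\alpha^2=\frac{|1-\zeta|^2}2,\qquad\frac{\<\alpha,\beta\>}{a_\alpha a_\beta}=4\Re\frac1{(1-\zeta)(1-\bar\eta)}.$$
Hence $B_{\alpha\beta}=4q(\zeta,\eta)$.

If $m$ is odd, all reflections of $G_P$ are conjugate, so $\kappa$ is constant on $\fR\cap P$. Then $B_P=4\kappa^2Q(Z)\ge0$ by Lemma \ref{one}. If $m$ is even, the two conjugacy classes correspond to $Z_+$ and $Z_-$, and $\kappa$ takes constant values $\kappa_\pm\ge0$ on them. Lemmas \ref{one} and \ref{two} give
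$$B_P=4\big[\kappa_+^2Q(Z_+)+\kappa_-^2Q(Z_-)+\kappa_+\kappa_-X\big]\ge0.$$
This completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BE} D. Bakry, M. \'Emery: Diffusions hypercontractives. In \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985, 177--206.
\bibitem{BMH} R. Ba\~nuelos, P.J. M\'endez-Hern\'andez: Space-time Brownian motion and the Beurling--Ahlfors transform. Indiana Univ. Math. J. 52 (2003), 981--990.
\bibitem{DW} F. D'Emilio, B.D. Wick: Martingale transforms and compensated Bellman estimates for Dunkl Riesz transforms. arXiv:2609.12117.
\bibitem{DIPV} K. Domelevo, P. Ivanisvili, S. Petermichl, A. Volberg: Dimension-free bounds for Riesz transforms on the Hamming cube via a Bellman function. arXiv:2606.20289.
\bibitem{Dungey} N. Dungey: A Littlewood--Paley--Stein estimate on graphs and groups. Studia Math. 189 (2008), 113--129.
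\bibitem{Dunkl} C.F. Dunkl: Differential-difference operators associated to reflection groups. Trans. Amer. Math. Soc. 311 (1989), 167--183.
\bibitem{DH} J. Dziuba\'nski, A. Hejna: Upper and lower bounds for Littlewood--Paley square functions in the Dunkl setting. Studia Math. 262 (2022); arXiv:2005.00793.
\bibitem{Garsia} A.M. Garsia: \emph{Martingale Inequalities: Seminar Notes on Recent Progress}. Benjamin, 1973.
\bibitem{Hejna} A. Hejna: Dimension-free $L^p$ estimates for vectors of Riesz transforms in the rational Dunkl setting. arXiv:2110.15735.
\bibitem{Hum} J.E. Humphreys: \emph{Reflection Groups and Coxeter Groups}. Cambridge Univ. Press, 1990.
\bibitem{LR} L. Langen, M. R\"osler: Littlewood--Paley theory for orthogonal expansions associated with root systems. arXiv:2609.12722.
\bibitem{Li} H. Li: Weak type estimates for square functions of Dunkl heat flows. arXiv:2101.04056.
\bibitem{LW} H. Li, J. Wang: Littlewood--Paley--Stein estimates for non-local Dirichlet forms. arXiv:1704.02690.
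\bibitem{LZ} H. Li, M. Zhao: Dimension-free square function estimates for Dunkl operators. Math. Nachr. 296 (2023); arXiv:2003.11843.
\bibitem{LP} F. Lust-Piquard: Riesz transforms associated with the number operator on the Walsh system and the fermions. J. Funct. Anal. 155 (1998), 263--285.
\bibitem{Muck} B. Muckenhoupt: Weighted norm inequalities for the Hardy maximal function. Trans. Amer. Math. Soc. 165 (1972), 207--226.
\bibitem{Muk} S. Mukherjee: Dimension free weak-type endpoint estimates for the vectors of the Dunkl--Riesz transform. arXiv:2609.08492.
\bibitem{Rosler} M. R\"osler: Dunkl operators: theory and applications. In \emph{Orthogonal Polynomials and Special Functions}, Lecture Notes in Math. 1817, Springer, 2003, 93--135.
\bibitem{RV} M. R\"osler, M. Voit: Markov processes related with Dunkl operators. Adv. Appl. Math. 21 (1998), 575--643.
\bibitem{Stein} E.M. Stein: \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Ann. of Math. Stud. 63, Princeton Univ. Press, 1970.
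\end{thebibliography}
\end{document}
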